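\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sq}{\mathrm{Sq}_{d,n}}
\newcommand{\rexp}{r_{\exp}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
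\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{Identifiability of sums of squares up to the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottaviani and Teixeira Turatti showed that a rank condition on a Hessian matrix forces a general sum of $r$ squares, of degree $d$ in $n+1$ variables, to have a single $\mathrm O(r)$-orbit of decompositions. They verified the condition for $r\le n+1$. We prove that it holds for every subgeneric $r$ when $d$ is large and at most a constant multiple of $n$. In this range no secant variety of the variety of squares is defective, and the generic $2$-rank has the value conjectured by Ottaviani. For all large $n$ and $d$, with no relation between them, we obtain identifiability up to $r_g^{1-o(1)}$, where $r_g$ is the generic $2$-rank.
\end{abstract}
\maketitle

\section{Introduction}

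Write $S_j=\CC[x_0,\dots,x_n]_j$ and $N_j=\dim S_j$. For an even degree $d=2e$ put
\[V=S_e,\qquad W=S_d,\qquad N=\dim V,\qquad M=\dim W.\]
We are interested in the ways of writing a form $f\in W$ as $f_1^2+\dots+f_r^2$ with $f_i\in V$. The group $\mathrm O(r)$ acts on the set of such tuples.

\begin{Definition}
The variety $\sigma_r(\Sq)\subset W$ is the closure of the set of sums of $r$ squares. The least $r$ for which it equals $W$ is the \emph{generic $2$-rank} $r_g$. It is \emph{generically $\mathrm O(r)$-identifiable} if the decompositions of its general element form one orbit.
\end{Definition}

Counting parameters modulo $\mathrm O(r)$ gives
\[r_g\ge \rexp:=\min\left\{r\ \middle|\ rN-\tbinom r2\ge M\right\}.\]
Ottaviani conjectured that equality holds \cite[Conjecture 1.2]{LORS}. This would follow from Fr\"oberg's conjecture \cite{Fr} for the degree $d$ piece of the ideal $I=(f_1,\dots,f_r)$.

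The main theorem of \cite{OT} is a criterion. If, for general $f_i$, the Hessian matrices of a basis of $I_d^\perp$ placed side by side have rank $N-r$, then $\sigma_r(\Sq)$ has dimension $rN-\binom r2$ and is generically $\mathrm O(r)$-identifiable. The hypothesis is proved there for $r\le n+1$, extending \cite{FOST}, and is checked by computer for finitely many $(n,d)$. The dimension alone is obtained there for $r\le 2n-\frac2d(n+2)$. These bounds are linear in $n$, whereas $r_g$ is exponential in $n$ when $d$ is proportional to $n$.

Concerning $r_g$, one has $r_g\le 2^n$, with equality once $d$ is exponentially large in $n$ \cite{FOS,BS}. The results on Fr\"oberg's conjecture in \cite{Ne,BDL} do not cover the degree $2e$, where the Koszul relations appear. The non-defectivity results of \cite{DH} concern higher powers.

We remove the hypothesis from the criterion of \cite{OT}, for all ranks, when $d$ is large and $d=O(n)$.

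\begin{Theorem}\label{thm:main}
For every $C>0$ there is $d_0$ such that the following holds for all $n$ and all even $d$ with $d_0\le d\le Cn$. The generic $2$-rank is $r_g=\rexp$. Moreover, for every $r<r_g$:
\begin{enumerate}
\item for general $f_1,\dots,f_r\in V$, the Hessian of a single general $H\in I_d^\perp$ has rank $N-r$;
\item $\sigma_r(\Sq)$ has dimension $rN-\binom r2$ and is generically $\mathrm O(r)$-identifiable.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:main}
In the same range, Fr\"oberg's conjecture holds in degree $d$ for any number of general forms of degree $d/2$. For $r<r_g$, the dual variety of $\sigma_r(\Sq)$ is an irreducible component, of codimension $\binom{r+1}2$, of the locus where the middle catalecticant has corank at least $r$.
\end{Corollary}

With no condition on $d/n$ we reach the correct exponent.

\begin{Theorem}\label{thm:all}
For every $\varepsilon>0$ there is $n_0$ such that conclusion {\rm(2)} of Theorem~\ref{thm:main} holds whenever $n,d\ge n_0$ and $r\le r_g^{1-\varepsilon}$.
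\end{Theorem}

\begin{Remark}
One expects Theorem~\ref{thm:main} to hold for all $n$ and $d$. We do not prove it for small $d$, nor when $d/n$ is unbounded, and we do not compute $d_0$.
\end{Remark}

In Section~\ref{sec:cat} we introduce the kernel $K$ of a general element of $I_d^\perp$. The problem is to show that $K=\langle f_1,\dots,f_r\rangle$. Section~\ref{sec:random} contains approximate statements about Gaussian forms. We turn these into exact statements in Section~\ref{sec:large}, when $\dim K$ is comparable to $N$, and in Section~\ref{sec:small}, when it is not. The theorems are deduced in Section~\ref{sec:ident}.

The use of contact loci comes from \cite{CC,OT}. We also borrow the resolvent proof of the Marchenko--Pastur law \cite{MP}, and the passage from a spectral gap to expansion of subspaces \cite{LZ}.

\section{Catalecticants and contact loci}\label{sec:cat}

We use the basis $\binom e\alpha^{1/2}x^\alpha$ of $V$ and declare it orthonormal. A functional $t\in W^*$ is identified with its middle catalecticant, the symmetric matrix such that $t(fg)=f^Ttg$. Up to a scalar, this is the Hessian of \cite{OT}. For subspaces $E,E'\subset V$, let $EE'\subset W$ be the span of the products, and put
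\[\Lambda(E)=(EV)^\perp=\{t\in W^*\mid tE=0\}.\]

Call an $r$-dimensional subspace $U=\langle f_1,\dots,f_r\rangle$ \emph{regular} if $\dim UV=rN-\binom r2$. This means that each relation $\sum f_ig_i=0$ with $g_i\in V$ has the form $g=\Omega f$ for a constant skew matrix $\Omega$. In that case the $f_if_j$ with $i\le j$ are independent, and all subspaces of $U$ are regular. The next lemma is essentially the criterion of \cite{OT}.

\begin{Lemma}\label{lem:crit}
Suppose that a general $U$ of dimension $r$ is regular, and that $gV\subset UV$ implies $g\in U$. Then conclusion {\rm(2)} of Theorem~\ref{thm:main} holds. Both assumptions are satisfied if a general subspace of dimension $r+1$ is regular.
\end{Lemma}
\begin{proof}
By Terracini's lemma, the tangent space to $\sigma_r(\Sq)$ at a general $f=\sum f_i^2$ is $UV$. If also $f=\sum_{i=1}^r g_i^2$, then each $g_iV$ lies in this tangent space, so $g_i\in U$. The matrix expressing $g$ in terms of $f$ is orthogonal, because the $f_if_j$ are independent. For the last claim, $gf_{r+1}\in UV$ gives a relation among $f_1,\dots,f_{r+1}$, and skewness of $\Omega$ gives $g\in U$.
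\end{proof}

For a symmetric matrix $\lambda$ with kernel $K$, let $P$ be the orthogonal projection onto $K$ and $G$ the Moore--Penrose inverse of $\lambda$. Then $G^T=G$, $PG=0$ and $\lambda G=1-P^T$.

\begin{Lemma}\label{lem:second}
Let $Z$ be a variety of matrices of rank at most $h$, contained in a linear space $\Lambda\subset W^*$. Let $\lambda\in Z$ be a smooth point of rank $h$. For $t,t_0\in T_\lambda Z$ we have
\[P^TtP=0,\qquad P^T(tGt_0+t_0Gt)P\in P^T\Lambda P.\]
\end{Lemma}
\begin{proof}
Along an arc $\lambda+ut+u^2\nu+\cdots$ in $Z$, the Schur complement on $K$ vanishes. It equals $uP^TtP+u^2P^T(\nu-tGt)P+\cdots$. Now polarize.
\end{proof}

Fix $r\le N$ such that $m=\codim UV$ is positive for general $U$. Let $\mathcal G\subset\mathrm{Gr}(r,V)$ be the open set where the codimension equals $m$. Let $h\ge1$ be the rank of a general $\lambda\in\Lambda(U)$ for general $U$, and put $s=N-h\ge r$.

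For a general subspace $U_1$ of dimension $p<r$, let $Z(U_1)\subset\Lambda(U_1)$ be the closure of the union of the spaces $\Lambda(U)$ with $U_1\subset U\in\mathcal G$. The pairs $(U,\lambda)$ form a vector bundle of dimension $(r-p)(N-r)+m$. The fibre over a general $\lambda$ is open in $\mathrm{Gr}(r-p,K/U_1)$. Hence $Z(U_1)$ is an irreducible cone, and
\begin{equation}\label{eq:dimZ}\dim Z(U_1)=(r-p)h+m.\end{equation}

Now take a general $\lambda\in Z=Z(0)$, with kernel $K$ and tangent space $T$. Let $U\subset K$ belong to $\mathcal G$. We have $T\subset(K^2)^\perp\subset(UK)^\perp$, and the last space has dimension at most $rh+m$. By \eqref{eq:dimZ},
\begin{equation}\label{eq:UK}T^\perp=K^2=UK,\qquad U\otimes V/K\to W/K^2\ \text{ is injective}.\end{equation}
For $E\subset K$ put
\[\rk E=\dim\,(EV+K^2)/K^2,\qquad \df E=\dim(EV\cap K^2).\]
The function $\rk$ is submodular, and $\rk E$ is the codimension of $T\cap\Lambda(E)$ in $T$.

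\begin{Lemma}\label{lem:iso}
If $E\subset K$ and $k_1,\dots,k_l\in K$ satisfy $\sum k_i^2\in EK$, then
\[\rk(E+\langle k_1,\dots,k_l\rangle)-\rk E\le lh/2.\]
If $s=r$, then a general $U$ is regular.
\end{Lemma}
\begin{proof}
Let $t\in T\cap\Lambda(E)$. By Lemma~\ref{lem:second}, the form $(k,k')\mapsto(tk)^TG(tk')$ on $K$ comes from a functional on $K^2$. This functional kills $EK$, so $\sum(tk_i)^TG(tk_i)=0$. The tuples $(tk_i)_i$ thus form an isotropic subspace of the nondegenerate quadratic space $(\im\lambda)^l$. This gives the inequality.

If $K=U$, then $\rk E=h\dim E$ by \eqref{eq:UK}. So there is no relation $\sum k_i^2=0$ with independent $k_i\in U$, and $\dim UV=\binom{r+1}2+r(N-r)$.
\end{proof}

\section{Random forms}\label{sec:random}

In Sections~\ref{sec:random}--\ref{sec:small} we work along a sequence of pairs $(n,d)$ with $d\to\infty$ and $d\le Cn$. We pass to subsequences freely. Implied constants may depend on $C$. Put
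\[\rho=\frac MN,\qquad \xi=\frac e{e+n+1},\qquad\kappa=\frac{1+\xi}2.\]
Both $\xi$ and $\kappa$ stay bounded away from $1$. We have $N_i/N_{i-1}\ge1+1/C$ for $i\le d$, so $\rho\ge(1+1/C)^e$. Also
\begin{equation}\label{eq:num}\frac{N_j^2}{N_{2j}}=\prod_{i=1}^j\Big(1+\frac{nj}{i(n+j+i)}\Big)\le4^j.\end{equation}
Taking $j=e$ shows that $N/\rho\to\infty$. Therefore $\rexp=(1+o(1))\rho$.

We write $\tau$ for the normalized trace, $\|a\|$ for the operator norm, and $\|a\|_q$ for the Schatten norms defined by $\tau$. The unnormalized Schatten norms are $|a|_q$, with $|a|=|a|_2$. The space $W^*$ carries the norm $|t|$, and sums over $t$ run over an orthonormal basis. The group $\mathrm U(n+1)$ acts unitarily and irreducibly on $V$ and on $W^*$. In particular $\sum_tt^*t=\rho$.

For $a,b\in\End(\CC^N\otimes\CC^l)$, define an operator $\Gamma(a,b)$ on $W^*$ by
\[\langle t',\Gamma(a,b)t\rangle=l^{-1}\tr\big((t'\otimes1)^*a(t\otimes1)b\big).\]
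Its norm is at most $\|a\|\|b\|$, and it is positive semidefinite if $a$ and $b$ are. For $l=1$ put $\Gamma(b)=\Gamma(1,b)$. The adjoint of $b\mapsto\Gamma(b)$ with respect to $\tau$ is the unital, completely positive map
\[\Phi(Y)=\rho^{-1}\sum_tt^*\,Y(t).\]
For $Y\in\End W^*$ we also set
\[\|Y\|_\square=\sup\{|\tau(Y\Gamma(a,b))|: l\ge1,\ \|a\|,\|b\|\le1\}\le\|Y\|_1.\]

For a unit vector $u\in\CC^{n+1}$, evaluation at $u$ is a unit vector $v_u\in V^*$. The \emph{symbol} of a matrix $a$ is $\hat a(u)=v_u^*av_u$. The Berezin operator $\cB$ is defined by $\tau(a\cB(b))=\int\hat a\hat b\,du$.

The space $\End V$ is the sum of distinct irreducible modules $\cE_0,\dots,\cE_e$, with $\dim\cE_j=N_j^2-N_{j-1}^2$. Symbols of elements of $\cE_j$ are spherical harmonics of degree $2j$. The operator $\cB$ acts on $\cE_j$ by the scalar
\[\mu_j(e)=\prod_{i=1}^j\frac{e-i+1}{e+n+i},\]
see \cite{Ber} or \cite[\S4]{ARS}. Thus $\cB$ is positive, fixes $1$, and has norm $\xi$ on traceless matrices. Evaluation on $W$ is the matrix $v_uv_u^T$, so $\Gamma(a,b)$ has symbol $\hat a\,\widehat{b^T}$ when $l=1$. Hence
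\begin{equation}\label{eq:ber}\tau(\Gamma(a,b))=\tau(a\cB(b^T)).\end{equation}

\begin{Lemma}\label{lem:theta}
The operator $\Phi\Gamma$ acts on $\cE_j$ by a scalar $\kappa_j\le\kappa^j$. Moreover
\[\theta:=\rho^{-1}+M^{-1}\sum_j\kappa_j^2\dim\cE_j\le\exp(-ce)\]
for some $c>0$ and all large $e$.
\end{Lemma}
\begin{proof}
Since $\Gamma(b)$ and $b^T$ have the same symbol, $\kappa_j=\mu_j(e)/\mu_j(2e)$. Each of its $j$ factors is at most $\kappa$. Computing the trace of $\Phi\Gamma$ on matrix units gives
\[\sum\kappa_j\dim\cE_j=\rho^{-1}\tr\Big(\sum_t t^*t\Big)^2=M.\]
So $\theta\le\rho^{-1}+\kappa^J+N_J^2/M$ for every $J\le e$. By \eqref{eq:num}, $N_J^2/M\le4^J(1+1/C)^{2J-d}$. Take $J$ to be a small multiple of $e$.
\end{proof}

\begin{Proposition}\label{prop:random}
Let $p/\rho\to\omega\in[0,1)$ and put $\varepsilon=1-\omega$. Let $F=(f_1,\dots,f_p)$ be an $N\times p$ matrix with independent complex Gaussian entries of variance $1/\rho$. Put $\Sigma=\Gamma(FF^*)$, and let $\Pi$ be the projection onto $\ker\Sigma=\Lambda(\langle f_1,\dots,f_p\rangle)$.
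\begin{enumerate}
\item In probability, $\tau(\Pi)\to\varepsilon$, and for each $a<(1-\sqrt\omega)^2$ the proportion of eigenvalues of $\Sigma$ in $(0,a)$ tends to $0$.
\item In probability, $\|\Pi-\varepsilon\|_\square\to0$.
\item With probability tending to $1$, every traceless $b$ satisfies $\|\Pi\Gamma(b)\Pi\|_2^2\le C_1\varepsilon^2\|b\|_2^2$. Here $C_1$ depends only on $C$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $X_i(t)=tf_i$, so that $\Sigma=\sum X_i^*X_i$. Fix $z>0$ and put $R=z(z+\Sigma)^{-1}$. Define $R_i$ in the same way with $f_i$ omitted. By Schur's lemma, $\EE R$ is a scalar $g\ge1-p/\rho$. Put $Q_i(Y)=X_iYX_i^*$ and $Q_i=Q_i(R_i)$. The resolvent identity gives
\[D_i:=R_i-R=R_iX_i^*(z+Q_i)^{-1}X_iR_i,\qquad X_iR=z(z+Q_i)^{-1}X_iR_i.\]
So $D_i$ is a positive contraction of rank at most $N$, and $D_i\preceq z^{-1}R_i\Gamma(f_if_i^*)R_i$.

The entries of $f_if_i^*-\rho^{-1}$ are centred and uncorrelated, with variance $\rho^{-2}$. For a contraction $Y$ independent of $f_i$, this gives
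\begin{equation}\label{eq:var}
\EE\|Q_i(Y)-\Phi(Y)^T\|_2^2\le\rho^{-1},\qquad \EE\|\Phi(Y\Gamma(f_if_i^*)Y^*)\|_2^2\le\theta/\rho.
\end{equation}
For the second bound, note that the linear map $b\mapsto\Phi(Y\Gamma(b)Y^*)$ has squared Hilbert--Schmidt norm at most $\sum\kappa_j^2\dim\cE_j$, by H\"older's inequality.

Let $A$ be a fixed contraction. Complete positivity gives $\|\Phi(D_iA)\|_2^2\le\|\Phi(D_i)\|_2\|\Phi(A^*D_iA)\|_2$. By \eqref{eq:var} and then the Efron--Stein inequality,
\begin{equation}\label{eq:ES}
\EE\|\Phi(D_iA)\|_2^2\le\frac\theta{z^2\rho},\qquad\EE\|\Phi(RA)-g\Phi(A)\|_2^2\le\frac\theta{z^2}.
\end{equation}

\emph{Proof of} (1). By \eqref{eq:var} and \eqref{eq:ES}, $\EE\|Q_i-g\|_2^2\to0$. Since $\tau(1-R)=\rho^{-1}\sum_i\tau(Q_i(z+Q_i)^{-1})$, we get
\begin{equation}\label{eq:MP}1-g=\frac{\omega g}{z+g}+o(1),\qquad\text{hence}\qquad g\le\varepsilon+z/\varepsilon+o(1).\end{equation}
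This is the Marchenko--Pastur equation, and it holds for every $z>0$. So the mean spectral measure of $\Sigma$ converges to the law with an atom $\varepsilon$ at $0$ and remaining mass in $[(1-\sqrt\omega)^2,(1+\sqrt\omega)^2]$. As $\tau(\Pi)\ge1-p/\rho$ always, (1) follows.

\emph{Proof of} (2). We have $\EE\|R-\Pi\|_1\le z/\varepsilon+o(1)$, and $z$ is arbitrary. So it suffices to show that $\EE\|R-g\|_\square\to0$.

Let $\EE_i$ be the expectation given $f_1,\dots,f_i$, and put $Y_i=\EE_iD_i$. Then
\[g-R=\sum_i(Y_i-\EE_{i-1}Y_i),\qquad \EE_{i-1}Y_i\preceq(z\rho)^{-1}.\]
Diagonalize $Y_i$, with eigenvectors $t$ and eigenvalues $y_t\in[0,1]$. Note that $\sum y_t\le N$. We have
\[\tau(Y_i\Gamma(a,b))=\tau\big(a\,(\Psi_i\otimes\mathrm{id})(b)\big),\qquad\Psi_i(b)=\rho^{-1}\sum_ty_t\,tbt^*.\]
Let $P_i$ be the spectral projection of $\Phi(Y_i)$ for $[0,\sqrt\theta]$. Define $\Psi_i'$ by replacing each $t$ with $P_i^TtP_i$. Then
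\[M^{-1}\sum_ty_t|t-P_i^TtP_i|^2\le2\tau(\Phi(Y_i)(1-P_i))\le2\theta^{-1/2}\|\Phi(Y_i)\|_2^2.\]
By Cauchy--Schwarz and \eqref{eq:ES}, the replacement changes $\tau(Y_i\Gamma(a,b))$ by a quantity whose supremum over $l,a,b$ has mean $O(\theta^{1/4}/(z\rho))$. These errors add up to $o(1)$.

It remains to bound the operator norm of $\sum d_i$, where $d_i=\Psi_i'-\EE_{i-1}\Psi_i'$ is viewed as an $N^2\times N^2$ matrix. Since $\Psi_i'(1)\preceq\sqrt\theta$, the Kadison--Schwarz inequality gives
\[\|\Psi_i'(b)\|_2^2\le\sqrt\theta\,\tau(P_i\Phi(Y_i)b^*b).\]
The same holds for the adjoint of $\Psi_i'$, up to a transposition. Hence $\|d_i\|\le2\sqrt\theta$, and both $\sum\EE_{i-1}d_i^*d_i$ and $\sum\EE_{i-1}d_id_i^*$ are at most $\sqrt\theta/z$. Also $|\Psi_i'|^2\le|\Psi_i|^2\le N/\rho^2$, so $\sum\EE|d_i|^2\le N/\rho\le4^e$.

The noncommutative Burkholder inequality \cite{JX,Ra} states that, for $q\ge2$,
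\[\EE\Big|\sum d_i\Big|_q^q\le(C_0q)^q\max\Big\{\sum\EE|d_i|_q^q,\ \EE\Big|\sum\EE_{i-1}d_i^*d_i\Big|_{q/2}^{q/2},\ \EE\Big|\sum\EE_{i-1}d_id_i^*\Big|_{q/2}^{q/2}\Big\},\]
with $C_0$ absolute. For fixed $z$, each of the three terms is at most $4^e\,O(\theta^{1/4})^{q-2}$. Taking $q=e$ gives $\EE\|\sum d_i\|=O(e\,\theta^{1/8})$. This tends to $0$ by Lemma~\ref{lem:theta}.

\emph{Proof of} (3). We may assume that $b$ is Hermitian. Fix $J$ with $\kappa^J\le\varepsilon^2$. Lemma~\ref{lem:theta} handles the components $\cE_j$ with $j>J$, so only $\cE_1\oplus\dots\oplus\cE_J$ matters.

Take $z=\varepsilon^2$ and $A=\Gamma(b)$, and put $\mathfrak q(b)=\tau(RARA)\ge\|\Pi A\Pi\|_2^2$. By invariance, $\EE RAR=q_jA$ for $b\in\cE_j$, with $0\le q_j\le1$.

First let $b$ be any traceless Hermitian matrix with $\|b\|=O(1)$. From $(1+\Sigma/z)R=1$ we obtain
\[\tau(A^2R)=\mathfrak q(b)+\frac1\rho\sum_i\tau\Big((z+Q_i)^{-1}\big[Q_i(R_iAR_iA)-Q_i(R_iAR_i)(z+Q_i)^{-1}Q_i(R_iA)\big]\Big).\]
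Take expectations and use \eqref{eq:var} and \eqref{eq:ES}:
\[g\|A\|_2^2=\Big(1+\frac\omega{z+g}\Big)\EE\mathfrak q(b)-\frac{\omega g}{(z+g)^2}\,\tau\big(\Phi(\EE RAR)\Phi(A)\big)+o(1).\]
The first coefficient is $1/g+o(1)$ by \eqref{eq:MP}, and the second is at most $1/g$. Decomposing $b$ along the $\cE_j$ shows that the last trace lies between $0$ and $\kappa\,\EE\mathfrak q(b)$. Since $g\le2\varepsilon+o(1)$,
\begin{equation}\label{eq:q}\EE\mathfrak q(b)\le\frac{4\varepsilon^2}{1-\kappa}\|b\|_2^2+o(1).\end{equation}
By truncation, this extends to traceless $b$ with $\|b\|_4=O(1)$.

A Hermitian orthonormal basis $(y_a)$ of $\cE_j$ satisfies $\sum y_a^2=\dim\cE_j$, by Schur's lemma. Averaging over Gaussian combinations of the $y_a$ therefore yields a nonzero $b\in\cE_j$ with $\|b\|_4^4\le3\|b\|_2^4$. By invariance, \eqref{eq:q} then holds for all unit vectors of $\cE_1\oplus\dots\oplus\cE_J$.

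Finally, $\|y_a\|\le N_J$ for $j\le J$. The map $\sqrt\rho F\mapsto R$ is $z^{-1/2}$-Lipschitz for $|\cdot|$. By the Gaussian Poincar\'e inequality, each of the at most $N_J^4$ coefficients of $\mathfrak q$ in the basis $(y_a)$ has variance $O(N_J^4/(zM))$. By \eqref{eq:num}, $N_J^8=O(N_{8J})=o(M)$. So $\mathfrak q-\EE\mathfrak q\to0$ in probability, uniformly on the unit vectors of $\cE_1\oplus\dots\oplus\cE_J$.
\end{proof}

\section{Large kernels}\label{sec:large}

In this section and the next, $r=(1+o(1))\rho$ and $m>0$.

\begin{Proposition}\label{prop:large}
We have $s=o(N)$.
\end{Proposition}
\begin{proof}
Suppose that $s/N\to\sigma>0$. Let $U_1$ be spanned by $p=\lfloor(1-\varepsilon)\rho\rfloor$ general forms satisfying the conclusions of Proposition~\ref{prop:random}. Put $\Lambda=\Lambda(U_1)$ and $Z_1=Z(U_1)$.

\emph{Step 1: choice of a point.} Let $\varphi$ be a homogeneous polynomial that vanishes on the singular locus of $Z_1$ but not on $Z_1$. For small $\eta>0$, let $\lambda$ maximize
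\[\log|{\textstyle\bigwedge^h}\lambda|^2+\eta\log|\varphi(\lambda)|^2-h|\lambda|^2\]
on $Z_1$. It is a smooth point of rank $h$. Varying its scale shows that $|\lambda|^2\le2$. Here $K$, $P$, $G$ and $T=T_\lambda Z_1$ refer to this point.

Locally $\bigwedge^h\lambda$ is a holomorphic multiple of $w\otimes w$, where $w$ is a Pl\"ucker vector of $\im\lambda$. So the Levi form of the first term is twice the Fubini--Study form, namely $2|GtP|^2$. The second term is pluriharmonic. Maximality gives
\begin{equation}\label{eq:levi}2|GtP|^2\le h|t|^2\qquad(t\in T).\end{equation}
By \eqref{eq:dimZ}, $\dim T\ge(\varepsilon+o(1))Mh/N$.

\emph{Step 2: the case $\sigma=1$.} For $t\in T$ we have $P^TtP=0$, hence $|t(1-P)|^2\ge|t|^2/2$. Put $b=1-P-h/N$. The compression of $\Gamma(b)$ to $T$ is at least $1/2-o(1)$. Proposition~\ref{prop:random}(3) gives
\[(1/4-o(1))\dim T\le C_1\varepsilon^2Mh/N.\]
This is impossible for a fixed $\varepsilon<1/(4C_1)$.

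\emph{Step 3: an equality case.} From now on $\sigma<1$. Let $\varepsilon\to0$ so slowly that Proposition~\ref{prop:random}(3) still holds, that $\|\Pi-\varepsilon\|_\square\le\varepsilon^3$, and that $\dim T\ge(1-\sigma-o(1))\dim\Lambda$.

For a linear map $\phi$ on a subspace $S\subset\Lambda$, write $\av{\phi(t)}_S$ for its Hilbert--Schmidt norm divided by $\sqrt{\dim\Lambda}$. Let $\Pi$ also denote the projection of the space of all matrices onto $\Lambda$. By \eqref{eq:ber} and Proposition~\ref{prop:random},
\begin{gather}
\frac1{\dim\Lambda}\sum_{t\in\Lambda}\tr(t^*atb)=\tau(a\cB(b^T))+o(\|a\|\|b\|),\label{eq:X}\\
\av{\Pi(tb)-\tau(b)t}_\Lambda=o(\|b\|_2).\label{eq:F}
\end{gather}
Let $T'$ be the orthogonal complement of $T$ in $\Lambda$. These two estimates give
\[\sigma^2+\tau\big((P-\sigma)\cB(P-\sigma)\big)+o(1)=\av{P^TtP}_\Lambda^2=\av{P^TtP}_{T'}^2\le\av{tP}_{T'}^2\le\sigma^2+o(1).\]
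Since $0\preceq\cB\preceq1$ and the matrices $t$ are symmetric, it follows that
\begin{equation}\label{eq:equal}\|\cB(P)-\sigma\|_2=o(1),\qquad\av{tP-P^Tt}_{T'}=o(1).\end{equation}

\emph{Step 4: choice of a tangent vector.} Let $t_0$ be an isotropic Gaussian vector of $T$ with $\EE|t_0|^2=1$. In probability $|t_0|\to1$, and $|t_0P|^2\to\sigma$ by \eqref{eq:F}. Since $\|\Phi(\Pi)\|_2=O(\varepsilon)$, Wick's formula gives
\[\EE\tr(t_0^*t_0)^2=2\tr(\EE t_0^*t_0)^2=O(1/N).\]
So we can fix $t_0\in T$ with $|t_0|^2\le2$ such that a positive proportion of the singular values of $t_0P$ are at least a positive constant times $N^{-1/2}$.

Put $\Delta_0=Gt_0P$. We have $\lambda\Delta_0=t_0P$ and $|\lambda|^2\le2$. Hence, for some constant $c>0$, at least $cN$ singular values of $\Delta_0$ exceed $c$. By \eqref{eq:levi}, $\|\Delta_0\|_2\le1$.

Let $L_0\to\infty$ slowly. The last bound provides $L\in[L_0,L_0^2]$ such that the proportion of singular values of $\Delta_0$ above $L$ is at most $L^{-2}/\log L_0$. Remove the corresponding right singular vectors from $P$, and call the resulting projection $P_1$. Put $\Delta=\Delta_0P_1$. Then
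\[\|\Delta\|\le L,\qquad P_1\Delta=0,\qquad\Delta P_1=\Delta,\qquad\tau(\Delta)=0.\]
If $L_0$ grows slowly enough, the errors in \eqref{eq:X}--\eqref{eq:equal} are $o(L^{-2})$. Consequently
\begin{equation}\label{eq:P1}\av{tP_1-P_1^Tt}_{T'}=o(1/L).\end{equation}

\emph{Step 5: the second order condition.} Put $\alpha(t)=P_1^Tt\Delta$, and define $\chi$ on $T'$ by $\chi(\nu)=P_1^T\nu P_1$. By Lemma~\ref{lem:second}, $\alpha(t)+\alpha(t)^T\in\im\chi$ for $t\in T$. So this matrix is twice the orthogonal projection of $\alpha(t)$ onto $\im\chi$.

By \eqref{eq:P1} and \eqref{eq:F}, $\av{\chi^*\chi-\tau(P_1)}_{T'}=o(1/L)$. Hence all but $o(L^{-2}\dim\Lambda)$ singular values of $\chi$ exceed $\sqrt\sigma/2$. Next,
\[\langle\chi(\nu),\alpha(t)\rangle=\langle\nu,t\Delta\rangle+\langle P_1^T\nu-\nu P_1,t\Delta\rangle,\]
so the same two estimates give $\av{\chi^*\alpha}_T=o(1)$. As $\|\alpha\|\le L$, we conclude that $\av{\alpha+\alpha^T}_T=o(1)$. On $T'$ we have $\alpha(\nu)=(P_1^T\nu-\nu P_1)\Delta$, which is negligible by \eqref{eq:P1}. Thus $\av{\alpha+\alpha^T}_\Lambda=o(1)$.

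On the other hand, \eqref{eq:X} gives
\[\av{\alpha+\alpha^T}_\Lambda^2=2\tau(\cB(P_1)\Delta\Delta^*)+2\tau(\Delta\cB(\Delta^*))+o(1).\]
The second term is nonnegative. We have $\Delta\Delta^*\succeq c^2P_2$ for a projection $P_2$ with $\tau(P_2)\ge c-o(1)$. By \eqref{eq:equal}, the first term is therefore at least $2\sigma c^3-o(1)$. This is a contradiction.
\end{proof}

\section{Small kernels}\label{sec:small}

We first show that forms which are nearly algebraically independent behave like Gaussian ones. The following lemma is a weak version, for arbitrary cones, of the complex waist inequality of Klartag \cite{Kl}.

\begin{Lemma}\label{lem:waist}
Let $\mathcal U\subset\CC^D$ be an irreducible algebraic cone of codimension $c$, and let $y$ be a standard complex Gaussian vector. Then $\EE\operatorname{dist}(y,\mathcal U)^2\le c$.
\end{Lemma}
\begin{proof}
Let the polynomial $\varphi$ vanish on the singular locus of $\mathcal U$ but not on $\mathcal U$. Put
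\[\psi_\eta(y)=\min_{u\in\mathcal U}\big(|y-u|^2-\eta\log|\varphi(u)|^2\big).\]
A minimizer $u_0$ for $y_0$ is a smooth point. Choose a holomorphic map $\pi$ into $\mathcal U$, defined near $y_0$, such that $\pi(y_0)=u_0$ and $d\pi_{y_0}$ is the orthogonal projection onto $T_{u_0}\mathcal U$. Substituting $u=\pi(y)$ gives a smooth majorant of $\psi_\eta$. It touches $\psi_\eta$ at $y_0$, and $\sum\partial_i\bar\partial_i$ of it equals $c$ there.

Hence $c|y|^2/D-\psi_\eta(y)$ is subharmonic, and $\EE\psi_\eta(y)\le\psi_\eta(0)+c$. Let $\eta\to0$ and apply Fatou's lemma.
\end{proof}

For a tuple $k$ of forms, $\trdeg k$ denotes the transcendence degree over $\Qb$ of its coefficients. Call $\Lambda'\subset W^*$ \emph{$\eta$-general} if there is a tuple $k=(k_1,\dots,k_p)$, with $0\le p\le0.9\rho$, such that
\[\trdeg k\ge pN-\eta M,\qquad\Lambda'\subset\Lambda(\langle k\rangle),\qquad\dim\Lambda'\ge M-pN-\eta M.\]
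A subspace of $V\otimes\CC^l$ of dimension $ylN$ is \emph{semistable} if its image in $V\otimes Y$ has dimension at least $yN\dim Y$ for each quotient $Y$ of $\CC^l$. For $A\subset V\otimes\CC^l$, let $\Lambda'A$ be the sum of the spaces $(t\otimes1)A$ with $t\in\Lambda'$.

\begin{Lemma}\label{lem:expand}
Let $\Lambda'$ be $\eta$-general. Let $A^+\subset V\otimes\CC^l$ be semistable of dimension $ylN$, and let $A\subset A^+$ have codimension $\zeta lN$. If $\dim\Lambda'A\le wlN$, then
\[(1-w)y\le\xi^2w(1-y)+O(\eta+\zeta)+o(1),\]
uniformly in all the data.
\end{Lemma}
\begin{proof}
We may assume that $\dim\Lambda'A=wlN$ and that $p/\rho$ converges. The existence of such $\Lambda',A^+,A$, with the given dimensions, is a constructible condition on $k$. It is defined over $\Qb$ and invariant under scaling. So it holds on a dense subset of an irreducible cone of codimension at most $\eta M$ in $V^p$.

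By Lemma~\ref{lem:waist}, we may replace $k$ by a point of this subset with $\rho|k-F|^2\le3\eta M+1$, where $F$ satisfies Proposition~\ref{prop:random}. Let $\Pi'$ be the projection onto the new $\Lambda'$. Since $tF=t(F-k)$ on $\Lambda'$, we get $\tau(\Pi'\Sigma)\le3\eta+o(1)$. By Proposition~\ref{prop:random}(1), $\tau(\Pi'(1-\Pi))=O(\eta)+o(1)$. Comparing dimensions gives
\[\tau(\Pi(1-\Pi'))=O(\eta)+o(1).\]

Semistability of $A^+$ is $\mathrm{SL}_l$-semistability of its Pl\"ucker point \cite[Proposition 1.14]{Si}. By the Kempf--Ness theorem \cite{KN}, we may act by $\mathrm{SL}_l$ so that the projection $b^+$ onto $A^+$ has partial trace over $V$ arbitrarily close to a scalar.

Let $b$ project onto $A$, and let $a$ project onto the orthogonal complement of $\Lambda'A$. Then $0\preceq\Gamma(a,b)\preceq1-\Pi'$. Proposition~\ref{prop:random}(2), where now $\varepsilon\ge0.1$, gives
\[\tau(\Gamma(a,b^+))\le\tau(\Gamma(a,b))+\zeta=O(\eta+\zeta)+o(1).\]
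Apply \eqref{eq:ber} on the factor $V$, and recall that $\cB$ has norm $\xi$ on traceless matrices. Up to an arbitrarily small error, the left side is at least
\[(1-w)y-\xi\sqrt{w(1-w)y(1-y)}\ \ge\ \tfrac12\big((1-w)y-\xi^2w(1-y)\big).\qedhere\]
\end{proof}

We return to the notation of \eqref{eq:UK}, and take $\lambda$ to be a generic point of $Z$ over $\Qb$. By Proposition~\ref{prop:large}, $s=o(N)$. Hence $\df E\le rs=o(M)$ for all $E\subset K$. Put $s_0=s-r$.

Derivations $\partial$ of the field $\CC$ act on coordinates. The vectors $\partial\lambda$ fill $T$. For any tuple $k$, the tuples $\partial k$ form a vector space of dimension $\trdeg k$. If $k$ is a basis of $E\subset K$, then $\lambda\,\partial k=-(\partial\lambda)k$. Therefore
\begin{equation}\label{eq:trdeg}\rk E\le\trdeg k\le\rk E+s\dim E.\end{equation}

\begin{Lemma}\label{lem:budget}
For $E\subset K$ we have $\df E\le rs_0+\frac rh(2\rk E+s\dim E)$.
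\end{Lemma}
\begin{proof}
By \eqref{eq:UK}, $\dim K^2/U^2\le rs_0$. So it suffices to bound $\dim(EV\cap U^2)$.

Suppose that $f_1,\dots,f_l\in U$ are independent and $\sum f_i^2\in EV$. By \eqref{eq:UK}, the tuples $(\partial f_i\bmod K)_i$ fill $(V/K)^l$, and the map $(v_i)\mapsto\sum f_iv_i$ embeds this space in $W/K^2$. If $\partial$ kills a basis $k$ of $E$, then $\sum f_i\partial f_i\in EV$. Hence $lh-\trdeg k\le\rk E$, and \eqref{eq:trdeg} gives $l\le(2\rk E+s\dim E)/h$.

The claim follows, since the tensors of rank at most $l$ in $\Sym^2U$ form a variety of dimension at most $lr$.
\end{proof}

The \emph{slope} of a step $E\subsetneq E'$ in $K$ is
\[\frac{\rk E'-\rk E}{N\dim E'/E}\in[0,1].\]
The step is \emph{semistable} if no step $E\subsetneq E''$ with $E''\subset E'$ has smaller slope.

\begin{Lemma}\label{lem:chain}
Let $0=E_0\subset\dots\subset E_u=E\subset K$ be a chain of semistable steps, with slopes $y_j$ and dimensions $l_j$. Assume that $\dim E\le2r$ and $\rk E\le0.8M$. Then there are $\delta_j,\zeta_j\ge0$ with $N\sum l_j\delta_j=\df E$ and $N\sum l_j\zeta_j\le s\dim E$ such that, uniformly,
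\begin{equation}\label{eq:chain}(1-\xi^2)\,y_j(1-y_j)\le(y_j+\xi^2)\,\delta_j+O(\zeta_j)+o(1).\end{equation}
\end{Lemma}
\begin{proof}
Choose tuples $k^{(j)}$ giving bases of $E_j/E_{j-1}$, and put
\begin{gather*}
L_j=\{tk^{(j)}\mid t\in T\cap\Lambda(E_{j-1})\},\qquad\tilde L_j=\{tk^{(j)}\mid t\in\Lambda(E_{j-1})\},\\
A_j=\{\partial k^{(j)}\mid\partial k^{(1)}=\dots=\partial k^{(j-1)}=0\}.
\end{gather*}
Then $\dim L_j=y_jl_jN$. Define $\delta_j$ by $\dim\tilde L_j=(y_j+\delta_j)l_jN$. Since $\sum\dim\tilde L_j=\dim EV$, we get $N\sum l_j\delta_j=\df E$.

The space $A_j^+=(\lambda\otimes1)^{-1}L_j$ is semistable of dimension $(y_jN+s)l_j$. Differentiating $\lambda k^{(i)}=0$ for $i\le j$ shows that it contains $A_j$. Let $\zeta_jl_jN$ be the codimension. By \eqref{eq:trdeg}, $\sum\dim A_j\ge\rk E$. Hence $N\sum l_j\zeta_j\le s\dim E$.

Let $t\in\Lambda(E_j)$, and let $\partial$ be as in the definition of $A_j$. Then $\partial t\in\Lambda(E_{j-1})$ and $t\,\partial k^{(j)}=-(\partial t)k^{(j)}$. So $\Lambda(E_j)A_j\subset\tilde L_j$. If $\Lambda(E_j)$ contains an $\eta$-general subspace, Lemma~\ref{lem:expand} now gives \eqref{eq:chain} with an extra term $O(\eta)$.

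It remains to prove that $\Lambda(E)$ is $o(1)$-general. For this we apply the preceding argument to a complete flag of $E$, chosen greedily so that each step has maximal slope. By submodularity, $y_1\ge y_2\ge\cdots$. Let $p$ be the number of $y_j$ that are at least $0.9$. Then $p\le0.9\rho$. Put
\[u_j=\begin{cases}1-y_j&j\le p,\\ y_j&j>p,\end{cases}\qquad\eta_j=\frac1\rho\sum_{i\le j}u_i.\]
By \eqref{eq:trdeg} and the bound $\df E_j=o(M)$, the first $\min(j,p)$ basis vectors show that $\Lambda(E_j)$ is $(\eta_j+o(1))$-general. Therefore
\[u_j\le10y_j(1-y_j)\le O(\delta_j+\zeta_j+\eta_j)+o(1).\]
Summing gives $\eta_j\le o(1)+O(1/\rho)\sum_{i\le j}\eta_i$. There are $O(\rho)$ indices, so Gr\"onwall's inequality yields $\eta_j=o(1)$ for all $j$.
\end{proof}

Choose $\beta\to0$ so slowly that both $s/N$ and the term $o(1)$ in \eqref{eq:chain} are $o(\beta)$.

\begin{Lemma}\label{lem:extract}
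Assume $s_0>0$. Fix $\vartheta\in(0,2/3]$ and put $\gamma=\frac{\vartheta+\xi^2}{(1-\xi^2)(1-\vartheta)}$. Every subspace $K'\subset K$ contains subspaces $E\subset J$ such that:
\begin{enumerate}
\item $\rk E\le(\gamma+o(1))rs_0$;
\item $\rk(E+\CC k)-\rk E<\beta N$ for all $k\in J$;
\item $\rk(E+E')-\rk E>\vartheta N\dim E'$ whenever $E'\subset K'$, $E'\cap J=0$ and $0<\dim E'\le1.1r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call $E\subset K'$ \emph{admissible} if it is reached from $0$ by semistable steps with slopes in $[\beta,\vartheta]$ and dimensions at most $1.1r$. An admissible $E$ satisfies $\beta N\dim E\le\rk E\le\vartheta N\dim E$.

If also $\dim E\le1.15r$, then Lemma~\ref{lem:chain} applies. Summing \eqref{eq:chain} with weights $l_jN$ gives $\rk E\le\gamma\df E+o(\rk E)$. Together with Lemma~\ref{lem:budget}, this proves (1). It follows that $\dim E=O(rs_0/(\beta N))=o(r)$. By induction along the chain, these bounds hold for every admissible $E$.

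Take $E$ maximal admissible. Then no $k\in K'$ has $\rk(E+\CC k)-\rk E\in[\beta N,\vartheta N]$. Since $2\beta<\vartheta$, the vectors $k\in K'$ satisfying the inequality in (2) form a subspace $J\supset E$.

Suppose that $E'$ is a minimal counterexample to (3). Then $E\subset E+E'$ is a semistable step of slope at most $\vartheta$. Its slope is at least $\beta$ if $\dim E'=1$, and at least $\vartheta/2$ otherwise. So $E+E'$ is admissible, contrary to maximality.
\end{proof}

The contradiction will come from a Macaulay type bound.

\begin{Lemma}\label{lem:mac}
Let $K_0,V_0\subset V$ satisfy $0<\dim K_0=o(N)$ and $\codim V_0=o(N)$. Then the ratio $\dim K_0V_0/(\rho\dim K_0)$ is at least $1/\kappa-o(1)$. If $\xi\ge1/5$, the ratio tends to infinity.
\end{Lemma}
\begin{proof}
By the Borel fixed point theorem and semicontinuity, we may assume that both spaces are spanned by sets of monomials closed under lowering the index of a variable. Let $b$ and $a$ be the projections onto $K_0$ and $V_0$, and put $\sigma=\tau(b)$.

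For uniform $u$, the numbers $|u_i|^2$ are distributed as the spacings of $n$ independent uniform cuts in $[0,1]$. Throw $e$ further uniform points, and record $x_i$ for each point that has $i$ cuts to its left. Then $\hat b(u)$ is the probability, given the cuts, that the resulting monomial lies in $K_0$. So $\hat b$ is an increasing function of the cuts, and so is $\hat a$. Harris' inequality and \eqref{eq:ber} give $\tau(\Gamma(a,b))\ge\tau(a)\sigma$.

The operator $\Gamma(a,b)$ has rank $\dim K_0V_0$, and $0\preceq\Gamma(a,b)\preceq\Gamma(b)$. By Cauchy--Schwarz,
\[\dim K_0V_0\ge(1-o(1))\,M\sigma^2/\|\Gamma(b)\|_2^2.\]
Lemma~\ref{lem:theta} gives $\|\Gamma(b)\|_2^2\le\sigma^2+\kappa\sigma$. This proves the first claim.

Now let $\xi\ge1/5$ and fix $j$. Let $b'$ be the component of $b$ in $\cE_0\oplus\dots\oplus\cE_j$. Hypercontractivity on the sphere \cite{Bec} gives $\|\hat b'\|_{L^4}\le C_j\|\hat b'\|_{L^2}$, with $C_j$ independent of $n$. Since $0\le\hat b\le1$, H\"older's inequality yields $\|\hat b'\|_{L^2}\le C_j\sigma^{3/4}$. As $\mu_j(e)=\xi^j+o(1)$ is bounded below, $\|b'\|_2^2=o(\sigma)$. Thus $\|\Gamma(b)\|_2^2\le(\kappa^j+o(1))\sigma$, and $j$ is arbitrary.
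\end{proof}

\begin{Proposition}\label{prop:small}
For all large terms of the sequence, $s=r$.
\end{Proposition}
\begin{proof}
Suppose that $s_0>0$. Apply Lemma~\ref{lem:extract} to $K$ with $\vartheta=2/3$, obtaining $E\subset J$.

\emph{Step 1: $\dim J\ge(1-o(1))s_0$.} Otherwise $J$ has codimension $r+y$ in $K$, with $y\ge cs_0$ for a constant $c>0$. Choose $U\subset K$ in $\mathcal G$ with $U\cap J=0$, and a complement $K''\supset U$ of $J$. Let $\mathcal Q\subset\Sym^2K''$ consist of the tensors whose image in $W$ lies in $UJ$. Since $K^2=UK''+UJ$, the space $\mathcal Q$ surjects onto $\Sym^2(K''/U)$.

We claim that some $q\in\mathcal Q$ has rank $l$ with
\[\min(y,r/300)\le l\le1.1r.\]
If $y\le r/10$, lift a nondegenerate element of $\Sym^2(K''/U)$. If not, put $u=\lfloor r/10\rfloor$. The elements of $\mathcal Q$ of rank at most $r+u$ form a variety of dimension at least $\binom{y+1}2-\binom{y-u+1}2\ge uy/2$. The tensors of rank below $r/300$ form a variety of dimension at most $r(r+y)/300\le11ry/300$, which is smaller. The claim follows.

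Write $q=\sum_{i=1}^lk_i^2$ and $E'=\langle k_1,\dots,k_l\rangle\subset K''$. The image of $q$ lies in $UJ_1$ for some $J_1\subset J$ with $\dim J_1\le\min(r,s_0)=O(l)$. Apply Lemma~\ref{lem:iso} to $E+J_1$ and use Lemma~\ref{lem:extract}(2):
\[\rk(E+E')-\rk E\le lN/2+\beta N\dim J_1=(1/2+o(1))\,lN.\]
This contradicts Lemma~\ref{lem:extract}(3).

\emph{Step 2: lowering $\gamma$.} Apply Lemma~\ref{lem:extract} to $J$ with $\vartheta=1/20$, obtaining $\tilde E\subset\tilde J$. From now on $\gamma$ refers to this value of $\vartheta$. If $E'\subset J$, $E'\cap\tilde J=0$ and $\dim E'\le r$, then
\[N\dim E'/20\le\rk E'\le\rk E+\beta N\dim E'.\]
So $\dim E'=O(rs_0/N)$, which is both $o(r)$ and $o(s_0)$. Hence $\tilde J$ contains a subspace $K_0$ with $(1-o(1))s_0\le\dim K_0\le s_0$.

\emph{Step 3: a small product.} For $k\in K_0$, the maps $t\mapsto tk$ from $T\cap\Lambda(\tilde E)$ to $V^*$ form a linear space, and all of them have rank less than $\beta N$. Let $T_0$ and $Y$ be the kernel and image of one of maximal rank. As in \cite{Fl}, every map in the space sends $T_0$ into $Y$, since otherwise a linear combination would have larger rank.

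Put $V_0=Y^\perp$. Then $T_0$ annihilates $K_0V_0$, and $T_0$ has codimension at most $\rk\tilde E+\beta N$ in $T$. Hence
\[\dim K_0V_0\le\df K_0+\rk\tilde E+\beta N.\]
We have $\rk K_0\le\rk\tilde E+\beta Ns_0$, so Lemma~\ref{lem:budget} gives $\df K_0\le(1+o(1))rs_0$. Also $\beta N=o(\dim K_0V_0)$, because $\dim K_0V_0\ge\dim V_0$. Therefore
\[\dim K_0V_0\le(1+\gamma+o(1))\,\rho\dim K_0.\]
If $\xi\le1/5$, then $\gamma<1/10$ and $1/\kappa\ge5/3$. If $\xi\ge1/5$, we use only that $\gamma$ is bounded. In both cases the inequality contradicts Lemma~\ref{lem:mac}.
\end{proof}

\section{Identifiability and the generic rank}\label{sec:ident}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:large} and~\ref{prop:small} hold along every sequence with $d\to\infty$ and $d\le Cn$. So there is $d_0$ with the following property: if $d_0\le d\le Cn$, $r\in\{\rexp-1,\rexp\}$ and $m>0$, then $s=r$. In that case a general $U$ is regular, by Lemma~\ref{lem:iso}.

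For $r=\rexp$, regularity is incompatible with $m>0$. Hence $UV=W$ and $r_g=\rexp$.

For $r=\rexp-1$ we do have $m>0$. So a general $U$ is regular and is the kernel of some $\lambda\in W^*$. Let $U'\subset U$ be any subspace. It is regular, and regularity of $U$ provides $t\in\Lambda(U')$ that is nondegenerate on $U/U'$. Then $\lambda+ut$ has kernel $U'$ for small $u\ne0$. This proves (1) for all $r<r_g$.

If $gV\subset U'V$, then $g$ lies in this kernel. So (2) follows from Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have shown that $\dim I_d=rN-\binom r2$ for $r<\rexp$, and that $I_d=W$ otherwise. This is Fr\"oberg's prediction.

The dual variety of $\sigma_r(\Sq)$ is $Z$. By \eqref{eq:dimZ}, it has codimension $\binom{r+1}2$. At its general point the corank $r$ locus has tangent space $(U^2)^\perp$, which has the same codimension.
\end{proof}

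To reach higher degrees we substitute powers of the variables, a device related to the Frobenius dilation of \cite{DH}.

\begin{Lemma}\label{lem:dilate}
Let $e=pe_0+b$ with $0\le b<p$, and let $n\ge2$. If $\CC[x_1,\dots,x_n]_{e_0}$ has a regular subspace of dimension $r$, then so does $\CC[x_0,\dots,x_n]_e$.
\end{Lemma}
\begin{proof}
Let $f_1,\dots,f_r$ be a basis of the given subspace. There is no nonzero relation $\sum f_ih_i=0$ with $\deg h_i<e_0$. Indeed, all multiples $gh_i$ of degree $e_0$ would lie in $\langle f_1,\dots,f_r\rangle$. Two of the $h_i$, say $h_1$ and $h_2$, would be independent. The identity $(gh_1)(g'h_2)=(g'h_1)(gh_2)$ would then contradict the independence of the $f_if_j$.

Put $F_i=f_i(x_1^p,\dots,x_n^p)$. The ring $\CC[x_0,\dots,x_n]$ is free over $\CC[x_1^p,\dots,x_n^p]$, and $b<p$. So every relation $\sum F_ig_i=0$ with $\deg g_i=e$ has the form $g=\Omega F$, where $\Omega$ is skew with entries of degree $b$. For the same reason, the $F_iF_j$ with $i\le j$ satisfy no relation with coefficients of degree $b$.

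Choose distinct scalars $c_i$, and consider the forms $(x_0^b+uc_ix_1^b)F_i$. Let $g$ belong to the limit, as $u\to0$, of their spaces of relations. The term of order zero in $u$ gives $g=\Omega F$. The term of order one shows that $x_0^b$ divides $\sum_{i<j}(c_i-c_j)\Omega_{ij}F_iF_j$. The $F_i$ do not involve $x_0$, so $\Omega_{ij}\in\CC x_0^b$. For general $u$, the space of relations therefore has dimension at most $\binom r2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose a positive integer $C$ with $2-1/C>2^{1-\varepsilon}$. If $e\le2Cn$, apply Theorem~\ref{thm:main}.

Otherwise put $p=\lfloor e/(Cn)\rfloor$ and $e_0=\lfloor e/p\rfloor$, so that $Cn\le e_0\le2Cn$. For large $n$, Theorem~\ref{thm:main} applies to forms of degree $2e_0$ in $n$ variables. By Lemma~\ref{lem:dilate}, the space $V$ has regular subspaces of every dimension less than
\[\prod_{i=1}^{n-1}\frac{2e_0+i}{e_0+i}\ge(2-1/C)^{n-1}.\]
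Since $r_g\le2^n$ by \cite[Theorem 4]{FOS}, this number exceeds $r_g^{1-\varepsilon}+1$ for large $n$. Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\begin{thebibliography}{FOST}
\bibitem[ARS]{ARS} T. Aschieri, B. Ruba, J. P. Solovej, \emph{Optimal remainder estimates in the quantization of complex projective spaces}, arXiv:2508.19968.
\bibitem[Bec]{Bec} W. Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Natl. Acad. Sci. USA 89 (1992).
\bibitem[Ber]{Ber} F. A. Berezin, \emph{Quantization in complex symmetric spaces}, Math. USSR Izv. 9 (1975).
\bibitem[BDL]{BDL} M. Boij, E. Dannetun, S. Lundqvist, \emph{Independence of generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.
\bibitem[BS]{BS} D. Brosch, B. Shapiro, \emph{A uniform bound for sums of powers of complex forms}, arXiv:2612.09441.
\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002).
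\bibitem[DH]{DH} T. H. Dinh, T. H. H\`a, \emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.
\bibitem[FOST]{FOST} A. Ferguson, G. Ottaviani, M. Safey El Din, E. Teixeira Turatti, \emph{On the degree of varieties of sum of squares}, J. Pure Appl. Algebra 228 (2024).
\bibitem[Fl]{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962).
\bibitem[Fr]{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985).
\bibitem[FOS]{FOS} R. Fr\"oberg, G. Ottaviani, B. Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA 109 (2012).
\bibitem[JX]{JX} M. Junge, Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003).
\bibitem[KN]{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.
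\bibitem[Kl]{Kl} B. Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}, arXiv:1702.02315.
\bibitem[LZ]{LZ} A. Lubotzky, E. Zelmanov, \emph{Dimension expanders}, J. Algebra 319 (2008).
\bibitem[LORS]{LORS} S. Lundqvist, A. Oneto, B. Reznick, B. Shapiro, \emph{On generic and maximal $k$-ranks of binary forms}, J. Pure Appl. Algebra 223 (2019).
\bibitem[MP]{MP} V. A. Marchenko, L. A. Pastur, \emph{Distribution of eigenvalues for some sets of random matrices}, Math. USSR Sb. 1 (1967).
\bibitem[Ne]{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017).
\bibitem[OT]{OT} G. Ottaviani, E. Teixeira Turatti, \emph{Generalized identifiability of sums of squares}, arXiv:2402.05189.
\bibitem[Ra]{Ra} N. Randrianantoanina, \emph{Conditioned square functions for noncommutative martingales}, Ann. Probab. 35 (2007).
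\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\end{thebibliography}
\end{document}
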